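\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Rk}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[The refined Hardy--Littlewood inequality]{A short proof of the refined Hardy--Littlewood inequality for generalized rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lemou's refined Hardy--Littlewood inequality, for general weights, for functions that need not be equimeasurable, and with the original constant. The refinement follows from the unrefined inequality, applied to the union and to the intersection of two level sets.
\end{abstract}
\maketitle

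\section{Motivation and main result}

Among the nonnegative functions with a given distribution, the energy $\int\sigma f$ is smallest for the one that is a nonincreasing function of the weight $\sigma$. Lemou \cite[Theorem 1]{Lem} showed that the excess energy controls the square of the $L^1$ distance to this minimizer. His inequality has an explicit constant, and a correction term that allows competitors with a different distribution. He deduced from it quantitative stability theorems for the Vlasov--Poisson and 2D Euler systems. The purpose of this note is to give a simpler proof of that inequality.

Estimates of this kind for particular weights go back to Marchioro and Pulvirenti \cite{MP1,MP2}. The equimeasurable case with the weight $|x|^2$ was proved again by Yan and Yao \cite[Section 3]{YY} and by Choi and Lim \cite{CL}. Related results include the vortex patch estimate of Sideris and Vega \cite{SV}, the strengthened Hardy--Littlewood inequality of Cianchi and Ferone \cite{CF}, and the quantitative bathtub principle of Mazari and Ruiz-Balet \cite{MR}. The only earlier proof of the full statement that we know is the one in \cite{Lem}.

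To compare a set $E$ with an optimal set $A$, that proof moves $E\setminus A$ into a shell just outside $A$, and $A\setminus E$ into a shell just inside $A$. The same construction appears in \cite{YY} and in \cite[Appendix C]{BDP}. We replace it by the identity $\one_E+\one_A=\one_{E\cup A}+\one_{E\cap A}$.

Subsection 1.1 contains the statement and a comparison of the two proofs. Subsection 1.2 recalls, on one example, how stability follows. All proofs are in Section 2, and they use only elementary measure theory.

\subsection{Definitions and main result}

We keep the setting of \cite{Lem}, and write $|E|$ for Lebesgue measure. Let $\Omega\subset\RR^d$ be measurable, with $M=|\Omega|\in\,]0,+\infty]$. All level sets and norms are taken in $\Omega$. For nonnegative $f,q\in L^1(\Omega)$, set
\begin{gather*}
\mu_q(t)=|\{q>t\}|,\qquad \beta_{f,q}(t)=|\{f\le t<q\}|,\\
q^\sharp(s)=\inf\{t\ge0:\mu_q(t)\le s\},\qquad
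q^*(x)=q^\sharp\big(|\{y\in\Omega:|y|<|x|\}|\big).
\end{gather*}

\begin{Definition}
For a measurable function $\sigma:\Omega\to\RR$, let
\[
a_\sigma(e)=|\{\sigma<e\}|,\qquad e_{max}=\sup\{e\in\RR:a_\sigma(e)<M\},
\]
with $\sup\varnothing=-\infty$. We call $\sigma$ \emph{admissible} if $\operatorname{ess\,inf}\sigma<e_{max}$, if $|\{\sigma=e\}|=0$ for every $e<e_{max}$, and if $a_\sigma(e)\to M$ as $e\uparrow e_{max}$. The $\sigma$-rearrangement of $q$ and the pseudo-inverse of $a_\sigma$ are then
\[
q^{*\sigma}(x)=q^\sharp\big(a_\sigma(\sigma(x))\big)\one_{\sigma(x)<e_{max}},
\qquad
b_\sigma(\mu)=\sup\{e<e_{max}:a_\sigma(e)\le\mu\}\quad(\mu\ge0).
\]
\end{Definition}

The function $b_\sigma$ is nondecreasing. The weight $|x|$ is admissible on every $\Omega$, since $a_{|x|}$ is finite and continuous on $\RR$, and the corresponding rearrangement is $q^*$.

\begin{Thm}[Lemou's inequality]\label{thm}
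Let $\sigma$ be admissible, and suppose that
\begin{equation}\label{B}
B_\sigma(\mu)=\int_{a_\sigma(\sigma(x))<\mu}\sigma(x)\,dx
\quad\text{is finite for } 0\le\mu<M.
\end{equation}
\begin{itemize}
\item[i)] $B_\sigma$ is convex on $[0,M[$.
\item[ii)] For $\mu>0$ put
\[
H_\sigma(\mu)=\inf_{0<s\le\mu}\frac{B_\sigma(\mu+s)+B_\sigma(\mu-s)-2B_\sigma(\mu)}{s^2}.
\]
Let $q\in L^1(\Omega)$ be nonnegative and nonzero, with
\begin{equation}\label{K}
K(q^*,\sigma)=4\int_0^{\|q\|_{L^\infty}}\frac{dt}{H_\sigma(\mu_q(t))}<\infty .
\end{equation}
Then every nonnegative $f\in L^1(\Omega)$ satisfies
\begin{multline}\label{main}
\big(\|f-q^{*\sigma}\|_{L^1}+\|q\|_{L^1}-\|f\|_{L^1}\big)^2
\le K(q^*,\sigma)\bigg[\int_\Omega\sigma\,(f-q^{*\sigma})\,dx\\
+\int_0^\infty\Big(\beta_{f^*,q^*}(t)\,b_\sigma(2\mu_q(t))-\beta_{q^*,f^*}(t)\,b_\sigma(\mu_q(t))\Big)dt\bigg].
\end{multline}
In particular, if $K(f^*,\sigma)<\infty$, then
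\begin{equation}\label{equi}
\|f-f^{*\sigma}\|_{L^1}^2\le K(f^*,\sigma)\int_\Omega\sigma\,(f-f^{*\sigma})\,dx .
\end{equation}
\end{itemize}
\end{Thm}

\begin{Rk}[Infinite values]
We do not assume that $\sigma$ is bounded below, or that $\sigma f$ or $\sigma q^{*\sigma}$ is integrable. The inequalities hold whenever their right sides are defined, that is, involve no expression $\infty-\infty$. Thus \eqref{K} presupposes that $B_\sigma(\mu_q(t))$ is finite for $t>0$, which is automatic when $\mu_q(t)<M$. A product with a vanishing factor $\beta$ is zero. If the bracket in \eqref{main} is $+\infty$, the right side is read as $+\infty$.
\end{Rk}

\begin{Rk}[Domains of finite measure]\label{rk:finite}
When $M<\infty$, the definition of $H_\sigma$ calls for values of $B_\sigma$ that \eqref{B} does not provide. We shall see that
\begin{equation}\label{prim}
B_\sigma(\mu)=\int_0^\mu b_\sigma(s)\,ds
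\end{equation}
for $\mu<M$. We use this formula for $\mu\ge M$ as well, as is done in the applications in \cite{Lem}. By definition $b_\sigma=e_{max}$ on $[M,\infty[$, but the proof applies to \emph{any} nondecreasing continuation of $b_\sigma$ to this interval, provided that the same one is used in \eqref{main} and \eqref{prim}.

The continuation by $+\infty$ shows that \eqref{equi} remains true if the infimum defining $H_\sigma$ is restricted to $\mu+s\le M$. One cannot make this restriction in \eqref{main} while keeping the value $e_{max}$: for $\Omega=\,]0,1[$, $\sigma(x)=x$, $q=\one_{]0,3/4[}$ and $f=0$, it would give $9/4\le15/8$.
\end{Rk}

\begin{Rk}
The estimate of \cite{Lem} for the case $K(q^*,\sigma)=\infty$ is also recovered. It is the integral over $t$ of inequality \eqref{level} below.
\end{Rk}

For power weights the theorem gives \cite[Corollary 1]{Lem}.

\begin{Cor}\label{cor}
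Let $0<k\le d$, and let $K_d$ be the volume of the unit ball of $\RR^d$. Every nonnegative, nonzero $u\in L^1\cap L^\infty(\RR^d)$ for which the left side is defined satisfies
\[
\int_{\RR^d}|x|^k(u-u^*)\,dx\ge\frac{k}{4d}\,K_d^{-k/d}\,\|u\|_{L^1}^{-1+k/d}\,\|u\|_{L^\infty}^{-k/d}\,\|u-u^*\|_{L^1}^2 .
\]
\end{Cor}

The idea of the proof is easiest to see for two sets $E$ and $A$ of the same measure $m$, where $A$ is a sublevel set of $\sigma$. The bathtub principle says that $\int_F\sigma\ge B_\sigma(|F|)$ for every set $F$ of finite measure, with equality for $F=A$. Taking $F=E$ gives only $\int_E\sigma\ge\int_A\sigma$. But $E\cup A$ and $E\cap A$ have measures $m+\beta$ and $m-\beta$, where $\beta=|A\setminus E|$. Taking these two sets for $F$ and adding gives
\[
\int_E\sigma+\int_A\sigma\ge B_\sigma(m+\beta)+B_\sigma(m-\beta)\ge2\int_A\sigma+H_\sigma(m)\beta^2,
\]
which is the refined inequality.

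The proof in \cite{Lem} first shows that the level sets of $a_\sigma\circ\sigma$ are negligible. It then constructs the two shells, computes their measures, and compares each of them with the set it replaces. Two further comparisons give the convexity of $B_\sigma$ and a supporting line inequality. Here there are no shells, and the four comparisons are reduced to the one in Lemma \ref{lem} ii), which is the classical bathtub principle \cite[Theorem 1.14]{LL}.

We retain from \cite{Lem} the decomposition into level sets, the use of the monotonicity of $b_\sigma$ for the correction term, and the final Cauchy--Schwarz inequality. Testing a minimizer against unions and intersections is a familiar device in the calculus of variations, although we have not seen it used for this inequality.

\subsection{Application: radial steady states of the 2D Euler system}

Let $\Omega$ be $\RR^2$ or a disc centered at $0$, and let $\sigma(x)=|x|^2$. Then $b_\sigma(s)=s/\pi$ for $s<M$, and Remark \ref{rk:finite} lets us keep this formula for all $s$, so that $H_\sigma=1/\pi$. Let $q\in L^1\cap L^\infty$ be nonnegative, nonzero, radial and nonincreasing, with finite second moment. For every nonnegative $\omega\in L^1$, inequality \eqref{main} gives
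\begin{multline*}
\big(\|\omega-q\|_{L^1}+\|q\|_{L^1}-\|\omega\|_{L^1}\big)^2\\
\le4\pi\|q\|_{L^\infty}\bigg[\int_\Omega|x|^2(\omega-q)\,dx+\frac2\pi\int_0^\infty\mu_q(t)\,\beta_{\omega^*,q^*}(t)\,dt\bigg].
\end{multline*}
Along an Euler solution that preserves $\omega^*$ and does not increase the second moment, the right side is bounded by its initial value. This is the radial estimate of \cite[Theorem 3]{Lem}. We refer to that paper for the other applications.

\section{Proofs of the inequalities}

From now on we drop the index $\sigma$ from $a$, $b$, $B$ and $H$.

\subsection{Properties of the functions $a$ and $b$}

For $0\le\mu\le M$, let
\[
S_\mu=\{x\in\Omega:a(\sigma(x))<\mu\}.
\]
These sets increase with $\mu$. The next lemma is standard, and we include its proof.

\begin{Lemma}\label{lem}
Let $\sigma$ be admissible.
\begin{itemize}
\item[i)] We have $|S_\mu|=\mu$. Moreover $\{q^{*\sigma}>t\}=S_{\mu_q(t)}$ for all $t>0$ and all nonnegative $q\in L^1(\Omega)$.
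\item[ii)] Assume \eqref{B}. If $F\subset\Omega$ has finite measure $\mu$, then
\[
\int_F\sigma\,dx\ge\int_0^\mu b(s)\,ds>-\infty,
\]
and the two integrals are equal when $F=S_\mu$.
\end{itemize}
\end{Lemma}

\begin{proof}
i) On $]-\infty,e_{max}[$ the function $a$ is finite, and it is continuous because its jump at $e$ is $|\{\sigma=e\}|=0$. Its limits at the two ends of this interval are $0$ and $M$, and $a(e)=M$ for $e\ge e_{max}$. So for $0<\mu<M$ there is a least $c$ with $a(c)=\mu$, and $S_\mu=\{\sigma<c\}$ has measure $\mu$. The cases $\mu=0$ and $\mu=M$ follow by monotonicity.

Since $\mu_q$ is nonincreasing and right continuous, $q^\sharp(s)>t$ is equivalent to $s<\mu_q(t)$. Taking $s=a(\sigma(x))$ gives the second claim. The cutoff in $q^{*\sigma}$ plays no role, because $q^\sharp(M)=0$.

ii) For $0<s<M$, the set $\{e\in\RR:a(e)\le s\}$ is a closed half-line, with finite endpoint $b(s)$. Hence $b(s)<e$ is equivalent to $s<a(e)$, and for every $e\in\RR$
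\begin{equation}\label{distr}
|\{x\in F:\sigma(x)<e\}|\le\min(\mu,a(e))=|\{s\in\,]0,\mu[\;:b(s)<e\}| .
\end{equation}
Equality holds for $F=S_\mu$, since one of the sets $S_\mu$ and $\{\sigma<e\}$ contains the other. Now a function $h$ on a set of measure $\mu$ satisfies
\[
\int h_+=\int_0^\infty\big(\mu-|\{h<e\}|\big)\,de,\qquad
\int h_-=\int_{-\infty}^0|\{h<e\}|\,de .
\]
So \eqref{distr} gives $\int_F\sigma_+\ge\int_0^\mu b_+$ and $\int_F\sigma_-\le\int_0^\mu b_-$, with equalities for $F=S_\mu$. By these equalities and \eqref{B}, the nonincreasing function $b_-$ is integrable near $0$, hence on $]0,\mu[$. Subtracting concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

The equality case of Lemma \ref{lem} ii) is \eqref{prim}. Since $b$ is nondecreasing, $B$ is convex, which is assertion i). We prove assertion ii) in two steps.

\medskip
\emph{Step 1: union and intersection.}
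Write $g=q^{*\sigma}$, fix $t>0$, and put
\[
E=\{f>t\},\quad A=\{g>t\},\quad n=\mu_f(t),\quad m=\mu_q(t),\quad \beta=\beta(t)=|A\setminus E| .
\]
By Lemma \ref{lem} i) we have $A=S_m$ and $|A|=m$, so that $\int_A\sigma=B(m)$ and $\beta\le m$. The sets $E\cup A$ and $E\cap A$ have finite measures $n+\beta$ and $m-\beta$. Lemma \ref{lem} ii) therefore gives
\begin{equation}\label{key}
\begin{split}
D(t):=\int_E\sigma-\int_A\sigma
&=\int_{E\cup A}\sigma+\int_{E\cap A}\sigma-2\int_A\sigma\\
&\ge B(n+\beta)+B(m-\beta)-2B(m).
\end{split}
\end{equation}

Let $R(t)$ be the last integrand in \eqref{main}. By Lemma \ref{lem} i) for the weight $|x|$, the sets $\{f^*>t\}$ and $\{q^*>t\}$ are nested and have measures $n$ and $m$. Since $b$ is nondecreasing and $m\le m+\beta\le2m$, we get
\begin{equation}\label{corr}
R(t)=(m-n)_+\,b(2m)-(n-m)_+\,b(m)\ge(m-n)\,b(m+\beta)\ge\int_{n+\beta}^{m+\beta}b(s)\,ds .
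\end{equation}
Adding \eqref{key} and \eqref{corr}, and using \eqref{prim} and the convexity of $B$, we obtain
\begin{equation}\label{level}
D(t)+R(t)\ge B(m+\beta)+B(m-\beta)-2B(m)\ge0 .
\end{equation}
(If $B(n+\beta)=+\infty$, then $D(t)=+\infty$, and \eqref{level} still holds because $R(t)>-\infty$.)

\medskip
\emph{Step 2: integration over the levels.}
For each $x$ we have
\[
\sigma(x)\big(f(x)-g(x)\big)=\int_0^\infty\sigma(x)\big(\one_{f(x)>t}-\one_{g(x)>t}\big)\,dt,
\]
and the integrand does not change sign as $t$ varies. Tonelli's theorem, applied to the positive and negative parts, shows that $\int_\Omega\sigma(f-g)\,dx=\int_0^\infty D\,dt$. So the bracket in \eqref{main} equals $\int_0^\infty(D+R)\,dt$, and we may assume that it is finite. Likewise, since $\|g\|_{L^1}=\|q\|_{L^1}$ by Lemma \ref{lem} i),
\[
2\int_0^\infty\beta\,dt=2\int_\Omega(g-f)_+\,dx=\|f-g\|_{L^1}+\|q\|_{L^1}-\|f\|_{L^1}.
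\]
For $t\ge\|q\|_{L^\infty}$ we have $\beta(t)=0$. For smaller $t$, the middle term of \eqref{level} is at least $H(\mu_q(t))\,\beta(t)^2$, by the definition of $H$. The Cauchy--Schwarz inequality now yields
\[
\Big(2\int_0^\infty\beta\,dt\Big)^2
\le K(q^*,\sigma)\int_0^{\|q\|_{L^\infty}}H(\mu_q(t))\,\beta(t)^2\,dt
\le K(q^*,\sigma)\int_0^\infty(D+R)\,dt .
\]
This is \eqref{main}, and \eqref{equi} is the case $q=f$. \qed

\subsection{Proof of Corollary \ref{cor}}

Take $\sigma(x)=|x|^k$ and $p=k/d\le1$, so that $b(s)=(s/K_d)^p$. As in \cite[Section 3]{YY}, we use the convexity of $b'$. For $0<s\le\mu$ it gives
\[
B(\mu+s)+B(\mu-s)-2B(\mu)=\int_0^s\!\int_{-r}^{r}b'(\mu+\tau)\,d\tau\,dr\ge s^2\,b'(\mu).
\]
Thus $H(\mu)\ge pK_d^{-p}\mu^{p-1}$, and by H\"older's inequality
\[
K(u^*,\sigma)\le\frac{4K_d^p}{p}\int_0^{\|u\|_{L^\infty}}\mu_u(t)^{1-p}\,dt
\le\frac{4K_d^p}{p}\,\|u\|_{L^1}^{1-p}\,\|u\|_{L^\infty}^p .
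\]
The corollary follows from \eqref{equi}. \qed

\end{document}
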